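\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\E{\mathcal{E}}
\def\K{\mathcal{K}}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\o{\omega}
\def\k{\kappa}
\def\l{\lambda}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{A short proof of the structure theorem for categorical universal classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\K$ be a universal class with arbitrarily large models, categorical in some $\k>\l=LS(\K)$. Let $\K^*$ consist of the models of size greater than $\l$ that extend to a model of size at least $\k$. We give a short proof that $\K^*$ is categorical in every cardinal above $\l$, that it contains all models of size at least $\beth_{(2^{\l^+})^+}$, and that its models are coordinatised by a vector space or by a trivial pregeometry. For regular $\k>\l^+$ this is a theorem of Hyttinen and Kangas.
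\end{abstract}

\maketitle

\section{Introduction}

\noindent
A class $\K$ of $L$-structures is \emph{universal} if it is closed under isomorphisms, submodels and unions of chains, and hence under directed unions. The classification theory of these classes goes back to Shelah \cite{sh}, and Vasey \cite{va} proved the eventual categoricity conjecture for them. Kirby asked whether categoricity in one cardinal above $LS(\K)=|L|+\o$ already makes the models vector spaces or trivial, and the class categorical in all such cardinals.

Taken literally this fails, because one can add to a categorical class an unrelated class whose models have bounded size. Hyttinen and Kangas \cite{hk} showed that it becomes true once such models are discarded. We give a new proof of their theorem, in the following form.

\vspace{0.2cm}

\noindent
{\it Let $\K$ be a universal class with $LS(\K)=\l$ that has arbitrarily large models and is categorical in some $\k>\l$. Let $\K^*$ be the class of those $\A\in\K_{>\l}$ that have an extension in $\K_{\ge\k}$. Then:
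\begin{enumerate}[(1)]
\item $\K^*$ is categorical in every cardinal above $\l$ (Theorem \ref{total});
\item $\K_{\ge\beth_{(2^{\l^+})^+}}\subseteq\K^*$ (Theorem \ref{hanf});
\item over every $\A\in\K^*$ there is a minimal type whose realisations in any extension $\B\in\K^*$ form a pregeometry that is trivial or that of a vector space (Theorem \ref{linear}), and each element of $\B$ is interdefinable over $\A$ with a tuple of these realisations (Theorem \ref{coord}).
\end{enumerate}}

\vspace{0.2cm}

\noindent
In \cite{hk}, $\k$ is regular and greater than $\l^+$. Our proof needs neither assumption.

The argument of \cite{hk} passes through average types, amalgamation, saturation and splitting. It obtains the vector space from Zilber's classification of quasi-Urbanik structures \cite{zi}, and it reaches categoricity in $\l^+$ only after that. We use none of these tools. In section \ref{cat} we work in the Ehrenfeucht--Mostowski model of size $\l^+$, where every type over a small set is realised by a term in that set and some unused generators. A diagonalisation over terms then gives a minimal type over a set of size at most $\l$, and categoricity follows in all cardinals at once. In section \ref{vector} we prove modularity directly. If it failed, interpolation along plane curves would define a binary operation commuting with the equation of a curve, and a short computation rules this out. The outside results we use are Morley's theorem on indiscernibles, the $\Delta$-system lemma and the coordinatisation theorem for projective spaces.

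Several ideas are borrowed. Lemmas \ref{stab}--\ref{large} are streamlined versions of arguments in \cite{hk}. The plan of generating the models by a minimal type is also taken from there, and originates in \cite{bl}. Lemma \ref{fresh} is the familiar use of finite satisfiability. Lemma \ref{two} adapts the step in Hrushovski's work on unimodularity \cite{hr} that bounds the dimension of a family of plane curves by two. He excludes dimension two by constructing a field. Our replacement for this, Lemma \ref{nofree}, is modelled on term condition arguments from universal algebra. Dichotomies of the same kind were found earlier by Urbanik for $v^*$-algebras \cite{ur}, and by Givant and Palyutin for categorical quasivarieties (see \cite{ke}).

\section{Total categoricity}\label{cat}

Let $\K$, $\l=|L|+\o$, $\k$ and $\K^*$ be as in the introduction. A set is \emph{small} if it has size at most $\l$, and \emph{large} otherwise. Letters such as $b,c$ may denote finite tuples, and a term may be a tuple of terms. A term \emph{over} $B$ is a term with parameters from $B$. All types are complete quantifier free types, and $b\equiv_B c$ means that $b$ and $c$ have the same type over $B$. Equivalently, $b\mapsto c$ extends to an isomorphism $\gen{Bb}\to\gen{Bc}$ over $B$, where $\gen{\cdot}$ denotes the generated submodel.

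We start from Morley's theorem (\cite{mo}; see also \cite[Appendix A]{ba}).

\begin{fact}\label{morley}
Let $\mu$ be infinite, and let $\B$ be a structure of size at least $\beth_{(2^\mu)^+}$ in a language of size at most $\mu$. There are types $p_n$, $n<\o$, realised in $\B$, with the following property. For every linear order $I$ there is a structure $F(I)$, generated by distinct elements $e_i$, $i\in I$, in which $(e_{i_1},\ldots,e_{i_n})$ realises $p_n$ whenever $i_1<\dots<i_n$.
\end{fact}

If $\B\in\K$, then $F(I)\in\K$, as it is a directed union of copies of submodels of $\B$. Fix such an $F$, and regard $F(J)$ as a submodel of $F(I)$ when $J\subseteq I$. Every model in $\K_\k$ is isomorphic to $F(\k)$.

\begin{lemma}\label{stab}
\begin{enumerate}[(i)]
\item A model in $\K_\k$ realises at most $|B|+\l$ types over a subset $B$.
\item Every permutation of $I$ induces an automorphism of $F(I)$.
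\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $B\subseteq F(J)\subseteq F(\k)$ with $|J|\le|B|+\o$. The type of $t(e_{i_1},\ldots,e_{i_n})$ over $B$, for $i_1<\dots<i_n$, is determined by $t$ and the positions of the $i_k$ relative to $J$. As $\k$ is well-ordered, there are at most $|J|+\o$ positions.

(ii) Otherwise some $p_n$ is changed by exchanging two adjacent variables. Let $\nu$ be least with $2^\nu>\l$, and order ${}^\nu2$ lexicographically. The set $J$ of eventually zero sequences is small, and it has an element between any two sequences outside $J$. Choose a set $I'$ of $\l^+$ sequences outside $J$, and extend $I'\cup J$ to an order $I$ of size $\k$ with $n$ new points at each end. In $F(I)$, the $e_i$ with $i\in I'$ have distinct types over the generators indexed by $J$ and these $2n$ points. This contradicts (i).
\end{proof}

\begin{lemma}\label{closed}
Suppose $\A\in\K_\k$, $\A\subseteq\B\in\K$, and $B\subseteq\A$ is small. Then every type over $B$ realised in $\B$ is realised in $\A$.
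\end{lemma}

\begin{proof}
For any $B\subseteq\A\in\K_\k$, say that $\A$ is \emph{closed over} $B$ if this conclusion holds for all $\B$. The property survives enlarging $\A$ and shrinking $B$. If $|B|<\k$, then some extension of $\A$ in $\K_\k$ is closed over $B$. Indeed, otherwise we could adjoin one tuple at a time and realise $(|B|+\l)^+$ types over $B$ in a model of size $\k$.

Iterating this, build $\A_0\subseteq\A_1\subseteq\cdots$ in $\K_\k$ such that $\A_{n+1}$ is closed over every proper initial segment of an enumeration of $\A_n$ in order type $\k$. Identify $\bigcup_n\A_n$ with $F(\k)$. Some $\A_n$ contains $\l^+$ of the generators, and the first $\l$ of these lie in a proper initial segment. So $F(\k)$ is closed over $F(J)$ for some $J$ of size $\l$. A permutation of the generators moves any small set into $F(J)$. Hence $F(\k)$, and with it every model in $\K_\k$, is closed over all its small subsets.
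\end{proof}

Let $\K'$ be the class of large models in $\K$ all of whose submodels of size $\l^+$ embed into $F(\k)$. It contains $\K^*$ and is closed under large submodels. We shall see that $\K'=\K^*$. Put $\M=F(\l^+)$.

\begin{lemma}\label{large}
Let $\A\subseteq\B$ be models in $\K'$.
\begin{enumerate}[(i)]
\item $\M$ embeds into $\A$.
\item If $B\subseteq\A$ is small and $b\in\B$, then the type of $b$ over $B$ is realised in $\A$.
\end{enumerate}
\end{lemma}

\begin{proof}
After shrinking the models, we may assume that $|\A|=|\B|=\l^+$ and $\B\subseteq F(\k)$. By the pigeonhole principle and the $\Delta$-system lemma, $\A$ contains distinct elements $c_i=t(d,e^i)$, $i<\l^+$, where $d$ and the $e^i$ are pairwise disjoint tuples of distinct generators. Choose a small $J$ with $Bd\subseteq F(J)$, and discard those $e^i$ that have an index in $J$. If $\k>\l^+$, continue the $e^i$ to a sequence of $\k$ disjoint tuples with indices outside $J$, and define $c_i$ by the same formula.

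By Lemma \ref{stab}(ii), $\{c_i\mid i<\k\}$ is an indiscernible set over $B$. Therefore $\C=\gen{B,c_i}_{i<\k}$ has size $\k$, and each of its submodels of size $\l^+$ containing $B$ embeds into $\A$ over $B$. Now (i) holds because $\C\cong F(\k)\supseteq\M$, and (ii) follows from Lemma \ref{closed} applied to $\C\subseteq F(\k)$.
\end{proof}

The next two lemmas take place inside $\M$. From now on, $e$ denotes a tuple of distinct generators of $\M$. A tuple or set of generators is \emph{fresh} for a small set $B$ if its indices lie outside some small $J$ with $B\subseteq F(J)$. Any two fresh tuples of the same length have the same type over $B$. Put $\E=F(\o)$. Since all but finitely many generators are fresh for a given finite tuple $d$,
\begin{equation}\label{fs}
\text{if $e$ is fresh for $d$, then $e\equiv_d e'$ for some $e'\in\E$.}
\end{equation}

\begin{lemma}\label{fresh}
Let $B$ be small, $\E\subseteq B\subseteq\M$, and let $b,b',c\in\M$.
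\begin{enumerate}[(i)]
\item There is a term $s$ over $B$ such that $c\equiv_B s(e)$ whenever $e$ is fresh for $B$.
\item If $b\equiv_B b'$ and $e$ is fresh for $Bbb'$, then $be\equiv_B b'e$.
\item If $b\equiv_B b'$ and $S$ is an infinite set of generators fresh for $B$, then $bc\equiv_B b'c'$ for some $c'\in\gen{Bb'S}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take a small $J$ with $B\subseteq F(J)$, and apply Lemma \ref{large}(ii) to the large submodel $\gen{B,e_i}_{i\notin J}$ of $\M$.

(ii) Given $d\in B$, use (\ref{fs}) to find $e'\in\E\subseteq B$ with $e\equiv_{bb'd}e'$. Then $be\equiv_d be'\equiv_d b'e'\equiv_d b'e$.

(iii) By (i), there is a term $s$ over $B$ with $c\equiv_{Bb}s(b,e)$ for all $e$ fresh for $Bb$. Choose $e\in S$ fresh for $Bbb'$. By (ii), $c'=s(b',e)$ works.
\end{proof}

Fix an element $a\in\M\setminus\E$. Call a small model $\C$ \emph{admissible} if $\E\subseteq\C\subseteq\M$ and $a\notin\C$.

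\begin{lemma}\label{minimal}
There are an admissible model $\N$ and a term $s$ over $\N$ such that $a\equiv_\C s(e)$ whenever $\C\supseteq\N$ is admissible and $e$ is fresh for $\C$.
\end{lemma}

\begin{proof}
Say that $\C$ \emph{refutes} a term $s$ over $\C$ if $a\not\equiv_\C s(e)$ for $e$ fresh for $\C$. A refuted term stays refuted in larger models. Let $\C_0=\E$. To obtain $\C_{n+1}$ from $\C_n$, go through the at most $\l$ terms over $\C_n$, taking unions at limits. Whenever the current model has an admissible extension that refutes the current term, pass to such an extension.

The model $\N=\bigcup_n\C_n$ is admissible, and by Lemma \ref{fresh}(i) some term $s$ over $\N$ is not refuted by $\N$. Since $s$ was considered at some stage, no admissible extension of $\N$ refutes it.
\end{proof}

Fix these $\N$ and $s$, and let $p$ be the type of $a$ over $\N$. We write $p(\B)$ for the set of realisations of $p$ in $\B$.

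\begin{lemma}\label{basis}
Let $\M\subseteq\B\in\K'$, and put $\cl(Z)=\gen{\N Z}\cap p(\B)$ for $Z\subseteq p(\B)$.
\begin{enumerate}[(i)]
\item $(p(\B),\cl)$ is a pregeometry with $\cl(\emptyset)=\emptyset$.
\item All independent $n$-tuples have the same type over $\N$, and this type does not depend on $\B$.
\item $\B$ is generated by $\N\cup p(\B)$. In particular, $p(\B)$ has dimension $|\B|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a sequence $x_1,\ldots,x_n\in p(\B)$ \emph{irredundant} if $x_k\notin\cl(x_1,\ldots,x_{k-1})$ for all $k$. Let $y_k=s(e^k)$, where $e^1,\ldots,e^n$ are disjoint and together fresh for $\N$. We show by induction on $n$ that every irredundant sequence has the type of $(y_1,\ldots,y_n)$ over $\N$.

By Lemma \ref{large}(ii), we may assume that the $x_k$ lie in $\M$. Write $x=(x_1,\ldots,x_{n-1})$ and $y=(y_1,\ldots,y_{n-1})$, so that $x\equiv_\N y$. Lemma \ref{fresh}(iii) gives $c$ with $xx_n\equiv_\N ca$, and then $\gen{\N c}$ is admissible. For $e$ fresh for $\N cy$, Lemmas \ref{minimal} and \ref{fresh}(ii) yield
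\[
xx_n\equiv_\N c\,a\equiv_\N c\,s(e)\equiv_\N y\,s(e)\equiv_\N y\,y_n .
\]
This completes the induction. The type of $(y_1,\ldots,y_n)$ is symmetric by Lemma \ref{stab}(ii), so every permutation of an irredundant sequence is irredundant. This is the exchange property. As $a\notin\N$, we have $\cl(\emptyset)=\emptyset$. Thus (i) and (ii) hold.

For (iii), note first that $p(\M)$ is large. Indeed, let $\N\subseteq\C\subseteq\M$ with $\C$ small, and let $e$ be fresh for $\C$. Then $s(e)$ realises $p$. If it were equal to some $c\in\C$, then (\ref{fs}) would give $c=s(e')\in\N$, whereas $p$ is not realised in $\N$.

Now let $b\in\B$, and let $S$ be a countably infinite set of generators fresh for $\N$. By Lemma \ref{large}(ii), there is $b'\in\M$ with $b'\equiv_{\N S}b$. The same lemma, applied to the large model $\gen{\N,p(\M)}$, gives a term $t$ over $\N$ and a tuple $x$ from $p(\M)$ with $t(x)\equiv_\N b'$. By Lemma \ref{fresh}(iii), $b'=t(x')$ for some $x'\in\gen{\N Sb'}$ with $x'\equiv_\N x$. Applying the isomorphism $\gen{\N Sb'}\to\gen{\N Sb}$, we see that $b\in\gen{\N,p(\B)}$.
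\end{proof}

\begin{theorem}\label{total}
The class $\K^*$ equals $\K'$ and is categorical in every cardinal above $\l$.
\end{theorem}

\begin{proof}
Let $\B,\C\in\K'$ have the same size. By Lemma \ref{large}(i), we may assume that both contain $\M$. By Lemma \ref{basis}, there is a bijection from a basis of $p(\B)$ to a basis of $p(\C)$, and it extends to an isomorphism $\B\to\C$. In particular, $\B$ is isomorphic to $F(|\B|)$, which belongs to $\K^*$.
\end{proof}

\begin{theorem}\label{hanf}
Every $\B\in\K$ of size at least $\beth_{(2^{\l^+})^+}$ belongs to $\K^*$.
\end{theorem}

\begin{proof}
Let $\C\subseteq\B$ have size $\l^+$. Name its elements by constants, and apply Fact \ref{morley} with $\mu=\l^+$ and $I=\k$. The $L$-reduct of the resulting structure lies in $\K_\k$ and contains a copy of $\C$. Hence $\B\in\K'=\K^*$.
\end{proof}

\section{Models are linear or trivial}\label{vector}

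\noindent
Let $\A\subseteq\B$ be models in $\K^*$. By Lemma \ref{large}(i), we may assume that $\M\subseteq\A$. We first study the infinite-dimensional pregeometry $Y=p(\B)$. To lighten the notation, we treat the elements of $\N$ as constants. Every element of $\cl(c)$ is then a term in $c$, and Lemma \ref{basis}(ii) gives the following principle, which we use throughout:
\begin{quote}
\emph{for $c\in Y$, any two tuples of the same length that are independent over $c$ have the same type over $c$.}
\end{quote}

\begin{definition}
Let $f$ be a term and $c\in Y$ an independent tuple. We call $g(z)=f(z,c)$ a \emph{curve} with parameters $c$ if $g(u)\in Y$ for some (equivalently, every) element $u\in Y\setminus\cl(c)$. The curve is \emph{free} if $(u,g(u),v,g(v))$ is independent for some (equivalently, every) pair $u,v$ independent over $c$.
\end{definition}

The next lemma says that two points determine a free curve, by a formula that is the same for all such curves.

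\begin{lemma}\label{two}
There is a term $m$ such that
\[
h(w)=m(u,v,w,h(u),h(v))
\]
for every free curve $h$ and all $u,v,w$ independent over its parameters.
\end{lemma}

\begin{proof}
We may assume that there is a free curve $g$, say with parameters $c$. Fix $u,v,w$ independent over $c$, and put
\[
P=(u,g(u),v,g(v)),\qquad P'=(v,g(v),u,g(u)).
\]
Let $h$ be any free curve, with parameters $d$. The identity to be proved is unaffected if $d$ is replaced by another independent tuple. So we may assume that $u,v$ are independent over $d$, that $h(u)=g(u)$ and $h(v)=g(v)$, and that a basis $d_0\subseteq d$ of $d$ over $P$ is independent over $Pcw$. To arrange this, take $u_1,v_1$ independent over $d$, and extend $(u_1,h(u_1),v_1,h(v_1))$ by elements of $d$ to a basis of $\cl(u_1v_1d)$. Map this basis to $P$ followed by a tuple independent over $Pcw$, and replace $d$ by its image. By exchange, we now have $w\notin\cl(Pcd)$.

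Let $c_0\subseteq c$ be a basis of $c$ over $P$. The tuple $Pc_0d_0$ is independent, so $Pc_0d_0\equiv P'c_0d_0$. Also $Pc\equiv P'c$ and $Pd\equiv P'd$, because $uv$ and $vu$ have the same type over $c$, and the same type over $d$. Hence the terms that produce $c$ from $Pc_0$ and $d$ from $Pd_0$ produce the same $c$ and $d$ from $P'c_0$ and $P'd_0$. It follows that $Pcd\equiv P'cd$, and in particular $u\equiv_{cd}v$.

As $u\ne v$, the element $u$ is not a term in $cd$. Thus $u\equiv_{cd}w$, and $g(u)=h(u)$ implies $g(w)=h(w)$. This element lies in $\cl(Pcw)\cap\cl(Pd_0w)=\cl(Pw)$. So we can choose $m$ with $g(w)=m(u,v,w,g(u),g(v))$. The choice depends only on $g$, and the equality $g(w)=h(w)$ shows that $m$ works for every $h$.
\end{proof}

\begin{lemma}\label{nofree}
No curve is free. Consequently, $g(v)\in\cl(u,g(u),v)$ for every curve $g$ and all $u,v$ independent over its parameters.
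\end{lemma}

\begin{proof}
Suppose that $g(z)=f(z,c)$ is free, where $c$ has length $n$. Fix a triple $T=(u,v,w)$ independent over $c$. For elements $x,y$ independent over $T$, put $x*y=m(u,v,w,x,y)$. By freeness, any two of $g(u)$, $g(v)$ and $g(w)=g(u)*g(v)$ are independent over $T$. Hence, for all such $x,y$:
\begin{enumerate}[(a)]
\item $x*y\in Y$, and any two of $x$, $y$, $x*y$ are independent over $T$ and have the third in their closure over $T$.
\end{enumerate}
Next we show that $*$, applied coordinatewise, commutes with $f$:
\begin{enumerate}[(a)]
\setcounter{enumi}{1}
\item $f(\bar x*\bar y)=f(\bar x)*f(\bar y)$ whenever $\bar x,\bar y$ are $(n+1)$-tuples and $\bar x\bar y$ is independent over $T$.
\end{enumerate}
Choose $n$-tuples $c^0,\ldots,c^n$ jointly independent over $T$, and let $g_i(z)=f(z,c^i)$. The $2n+2$ elements $g_i(u),g_i(v)$ are independent over $T$, so we may assume that $x_i=g_i(u)$ and $y_i=g_i(v)$. Let $h(z)=f(g_0(z),\ldots,g_n(z))$. The elements $h(u)=f(\bar x)\in\cl(\bar x)$ and $h(v)=f(\bar y)\in\cl(\bar y)$ are independent over $T$, so $h$ is a free curve. Applying Lemma \ref{two} to the $g_i$ and then to $h$ gives $f(\bar x*\bar y)=h(w)=h(u)*h(v)$, which is (b).

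Now choose elements $x,y,y'$ and an $n$-tuple $d$, jointly independent over $Tc$. The pairs $(x*y,y)$ and $(x*y,y')$ are both independent over $T$. So by (a) there is $x'\in\cl(T,x,y,y')$ such that $x',y'$ are independent over $T$ and $x'*y'=x*y$. Then $x'y'cd$ is independent over $T$, and (b) gives
\[
f(x,c)*f(y,d)=f(x*y,c*d)=f(x'*y',c*d)=f(x',c)*f(y',d).
\]
By (a), $f(y',d)\in\cl(T,x,c,y,y',f(y,d))$. But $(y,f(y,d),y',f(y',d))$ is independent by freeness, and it remains independent over $Txc$ because it lies in $\cl(y,y',d)$. This is a contradiction.

For the last assertion, suppose first that $g(u)\in\cl(u)$. Then $g(v)\in\cl(v)$, since $u$ and $v$ have the same type over the parameters. Otherwise $(u,g(u),v)$ is independent, and $g(v)$ lies in its closure because $g$ is not free.
\end{proof}

We now localise at $\A$. Following \cite{hk}, call a type over $\A$ \emph{minimal} if it is realised outside $\A$ in some extension in $\K^*$, and if, whenever $\A\subseteq\C\subseteq\mathcal D\in\K^*$, all its realisations outside $\C$ in $\mathcal D$ have the same type over $\C$.

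By Lemma \ref{basis}, each such $\C$ is generated by $\N$ and a basis of $p(\C)$, so all elements of $p(\mathcal D)\setminus\C$ have the same type over $\C$, independently of $\mathcal D$. Such elements exist when $|\mathcal D|>|\C|$, and $\C\cong F(|\C|)$ has arbitrarily large extensions. Thus $p$ has a unique extension $q$ to $\A$ that is realised outside $\A$, and $q$ is minimal. Put
\[
W=p(\A),\qquad X=q(\B)=Y\setminus W,\qquad \cl_\A(Z)=\gen{\A Z}\cap X\quad(Z\subseteq X).
\]
Since $\A=\gen{\N W}$, we have $\cl_\A(Z)=\cl(W\cup Z)\setminus W$. So $(X,\cl_\A)$ is a pregeometry.

In a pregeometry, the closures of independent sets of size one and two are called \emph{points} and \emph{lines}. The pregeometry is \emph{trivial} if the closure of a set is the union of the closures of its elements. It is \emph{modular} if and only if, whenever $Z\neq\emptyset$ is closed and $y\in\cl(Zx)$, there is $z\in Z$ with $y\in\cl(x,z)$; see \cite[Section 8.1]{ma}. We use the classical Veblen--Young theorem in the following form (see \cite{ff}).

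\begin{fact}\label{vy}
Suppose that a modular pregeometry has dimension at least $4$ and that each line contains at least three points. Then there are a vector space $U$ over a division ring and a bijection between the points and the one-dimensional subspaces of $U$ under which closed sets correspond to subspaces.
\end{fact}

\begin{theorem}\label{linear}
Either $(X,\cl_\A)$ is trivial, or there are a vector space $V$ over a division ring, a subspace $V_0$, and a bijection $X\to V\setminus V_0$ that identifies $\cl_\A(Z)$ with $\operatorname{span}(V_0\cup Z)\setminus V_0$ for all $Z\subseteq X$.
\end{theorem}

\begin{proof}
We first check modularity. Let $Z\ne\emptyset$ be closed in $X$ and let $y\in\cl_\A(Zx)$. We may assume that $y\notin Z\cup\cl_\A(x)$, so $x\notin Z$. Then $y=g(x)$ for a curve $g$ with parameters $c\in W\cup Z$. As $W$ has infinite dimension, we can pick $u\in W\setminus\cl(cx)$. By Lemma \ref{nofree}, $y\in\cl(u,g(u),x)$. Here $g(u)\in W\cup Z$, and $g(u)\notin W$ because $y\notin\cl_\A(x)$. So $z=g(u)$ is as required.

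If no line has three points, then modularity and induction on the size of a finite set show that $X$ is trivial. Suppose that some line has three points. Then all lines do, since all independent pairs have the same type over $\A$. We may apply Fact \ref{vy} in an extension of $\B$ in which $q$ has dimension at least $4$, and restrict to the closed subset $X$. This identifies the points of $X$ with the one-dimensional subspaces of a vector space $U$ over a division ring $D$. A line has $|D|+1$ points and lies in a model of size $|\A|$, so $|D|\le|\A|$.

It remains to pass from points to elements. We claim that each point $\cl_\A(x)$ has size $|\A|$. The upper bound is clear. Take $y,z$ such that $x,y,z$ represent three distinct points of a line, and write $z=f(x,y,c)$ with $c\in W$. Let $y'$ range over a basis of $W$ over $c$, which has size $|\A|$. Since $xy'\equiv_c xy$, the element $z'=f(x,y',c)$ belongs to $Y$ and satisfies
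\[
x\in\cl(c,y',z'),\qquad y'\in\cl(c,x,z').
\]
The first relation shows that $z'\notin W$, so $z'\in\cl_\A(x)$. The second shows that distinct $y'$ give distinct $z'$, as the $y'$ are independent over $cx$. This proves the claim.

Let $V_0$ be a $D$-vector space of dimension $|\A|$, and put $V=V_0\oplus U$. As $\ell$ ranges over the one-dimensional subspaces of $U$, the sets $(V_0\oplus\ell)\setminus V_0$ partition $V\setminus V_0$ into pieces of size $|\A|$. Mapping each point of $X$ bijectively onto the corresponding piece gives the required bijection.
\end{proof}

\begin{theorem}\label{coord}
For every $b\in\B$ there are $x_1,\ldots,x_n\in X$ with $\gen{\A b}=\gen{\A x_1\ldots x_n}$. In particular, $b$ is interdefinable with $(x_1,\ldots,x_n)$ over $\A$.
\end{theorem}

\begin{proof}
By Lemma \ref{basis}(iii), applied to $\gen{\A b}$, this model is generated by $\A$ and $X\cap\gen{\A b}$. Finitely many elements of the latter set suffice to generate $b$ over $\A$.
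\end{proof}

Every $\B\in\K^*$ has a submodel $\A\in\K^*$ of size $\l^+$, so the last two theorems describe all models in $\K^*$. We close by noting that the choice of $q$ does not matter.

\begin{remark}
Theorems \ref{linear} and \ref{coord} hold for every minimal type $q'$ over $\A$ in place of $q$.
\end{remark}

\begin{proof}
Let $b$ realise $q'$ in some extension of $\A$ in $\K^*$. By Theorem \ref{coord}, $\gen{\A b}=\gen{\A x_1\ldots x_n}$ for some realisations $x_i$ of $q$, which we may take independent over $\A$. Here $n\ge1$. Write $b=t(x_1,\ldots,x_n)$ with $t$ over $\A$.

Suppose $n\ge2$. In a further extension, choose $x_1'$ realising $q$ outside $\gen{\A b}$, and let $b'=t(x_1',x_2,\ldots,x_n)$. Both $b$ and $b'$ realise $q'$ and lie outside $\gen{\A x_1}$. Their types over this model differ, since $x_1\in\gen{\A b}\setminus\gen{\A b'}$. This contradicts minimality. So $n=1$, and $t$ defines a bijection $q(\B)\to q'(\B)$ whose inverse is also given by a term over $\A$. Both theorems transfer along this bijection.
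\end{proof}

\end{document}
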